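\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}^d}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\da}{\delta}
\newcommand{\va}{\varepsilon}
\newcommand{\ta}{\theta}
\newcommand{\og}{\omega}
\newcommand{\Ld}{\Lambda}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp oscillation inequalities for polynomials]{Sharp oscillation inequalities for polynomials:\\ arbitrary measures and spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Oscillation inequalities, spherical caps, doubling measures, change of density, positive cubature formulas.}

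\begin{abstract}
Dai and Wang showed that a spherical cap in $\sph$ can be divided into $O((n/\da)^d)$ cells $R$ so that
$$\sum_R \osc(f;R)^p\,\mu(R)\le (C\da)^p\int |f|^p\,d\mu$$
for all polynomials $f$ of degree at most $n$, where $\mu$ is the surface measure, $1\le p<\infty$, and the radius of the cap stays away from $\pi$. We determine what happens for an arbitrary probability measure $\mu$ on $\sph$ and all $0<p<\infty$. The inequality always holds with $O((n/\da)^d\log 2\Theta)$ cells, where $\Theta$ is the Nikolskii constant of $\mu$. After a change of density it always holds with $O((n/\da)^d)$ cells. Both bounds are sharp, and their constants do not depend on $\mu$. Analogous upper bounds hold for all compactly supported measures in Euclidean space, and they yield positive cubature formulas on arbitrary sufficiently dense sets of nodes. For caps of any radius $\al\in(0,\pi]$, we prove the inequality with an explicit metric for all doubling measures and all $0<p<\infty$. This confirms a conjecture of Dai and Wang. We also prove a converse.
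\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\R^D$ with compact support $K$. For $t\ge1$, let $\Pi_t(K)$ be the space of restrictions to $K$ of real polynomials of degree at most $t$, and let $N_t=N_t(K)$ be its dimension. We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\mu)$, $\|\cdot\|_\infty$ for the maximum norm on $K$, and
$$\osc(f;E)=\sup_{x,y\in E}|f(x)-f(y)|.$$
Our main interest is in subsets $K$ of the unit sphere $\sph\subset\R^{d+1}$, for which $N_t(K)\le C_dt^d$. The surface measure on $\sph$ is denoted by $\sigma$, and $B(e,\al)=\{x\in\sph: x\cdot e\ge\cos\al\}$ is the cap with center $e$ and radius $\al$. The closed balls of a metric $\rho$ on $K$ are denoted by $B_\rho(x,t)$, and a set is called $(t,\rho)$-separated if its distinct points are at distance at least $t$. Finally, $A\sim B$ means that $A/B$ lies between two positive constants.

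For $\al$ bounded away from $\pi$, Dai and Wang [DW] equipped $B(e,\al)$ with the metric
\begin{equation}\label{dwmetric}
\rho(x,y)=\frac1\al\Bigl(\arccos^2(x\cdot y)+\al\bigl(\sqrt{b_x}-\sqrt{b_y}\bigr)^2\Bigr)^{1/2},
\end{equation}
where $b_x=\al-\arccos(x\cdot e)$. Their main theorem states that if $\mu$ is the normalized surface measure of the cap, $1\le p<\infty$, $\be\ge1$, $0<\da\le1$ and $\Ld$ is $(\da/n,\rho)$-separated, then
\begin{equation}\label{dw}
\sum_{\og\in\Ld}\osc\bigl(f;B_\rho(\og,\be\da/n)\bigr)^p\,\mu\bigl(B_\rho(\og,\da/n)\bigr)\le (C_1\da)^p\|f\|_p^p
\end{equation}
for all $f$ of degree at most $n$, with $C_1=C_1(d,p,\be)$. Such a set $\Ld$ has $O((n/\da)^d)$ points. Dai and Wang left the range $0<p<1$ open [DW, Remark 1.5], and they conjectured that \eqref{dw} with $\be=1$ holds for doubling weights [DW, Section 5.1]. We settle both problems, and we also answer the following more general question.

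\medskip
{\bf Question.} {\it Does every measure admit a metric in which an inequality like \eqref{dw} holds, and how many points are then needed?}
\medskip

An oscillation inequality says more than the existence of a good set of sampling points. It shows that any choice of one point in each cell gives a Marcinkiewicz--Zygmund (MZ) inequality, with explicit weights and an error that is controlled by $\da$. For $p=1$, the same points carry a positive cubature formula.

We recall some earlier work. MZ inequalities and positive cubature formulas at scattered points of $\sph$ go back to Mhaskar, Narcowich and Ward [MNW]. Doubling weights were treated by Mastroianni and Totik [MT] and Erd\'elyi [Er] in one variable, by Dai [D] on the sphere, and by Xu [Xu] on domains with highly localized kernels. For arcs of the circle see [GLN, KL]. Dai and Prymak [DP1] obtained MZ inequalities for $p\ge1$ and positive cubature formulas for all sufficiently fine partitions of a $C^2$ domain; see [DKP] for less smooth domains. For the uniform norm, see [Du, DP2] for convex bodies and [PV] for uniformly perfect subsets of the line. Bondarenko and Tikhonov [BT] showed that Bernstein's inequality on the circle holds for some nondoubling weights and fails for others. All of these results assume some regularity of the measure or of its support.

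To state our results, fix $\mu$, $0<p<\infty$ and an integer $n\ge1$. Let $\rho$ be a Borel measurable metric on $K$, and let $g$ be a positive Borel function on $K$. We call the pair $(\rho,g)$ \emph{admissible with constant $C_1$} if
\begin{equation}\label{adm}
\sum_{\og\in\Ld}\osc\bigl(f/g;B_\rho(\og,\da/n)\bigr)^p\int_{R_\og}g^p\,d\mu\le (C_1\da)^p\|f\|_p^p
\end{equation}
whenever $f\in\Pi_n(K)$, $0<\da\le1$, $\Ld\subset K$ is finite, and $R_\og\subset B_\rho(\og,\da/n)$ are pairwise disjoint Borel sets. For $g=1$ this is \eqref{dw} with $\be=1$, except that the measures of the balls are replaced by those of disjoint cells, as is natural when no doubling is assumed. A fixed $\be>1$ can be accommodated by rescaling $\rho$. The Nikolskii constant of $\mu$ is
$$\Theta=\Theta(\mu,p,n)=\max\{\|f\|_\infty: f\in\Pi_n(K),\ \|f\|_p=1\}\in[1,\infty).$$

Our first two theorems make no assumption on $\mu$.

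\begin{thm}\label{T1}
For all $\mu$, $p$ and $n$ there is a metric $\rho$ on $K$ such that $(\rho,1)$ is admissible with constant $C_1$, and every $(\da/n,\rho)$-separated set $\Ld$, $0<\da\le1$, satisfies
$$\#\Ld\le C_2\log(2\Theta)\,N_{C_2n/\da}(K).$$
Here $C_1$ and $C_2$ depend only on $D$ and $p$. In particular, if $K\subset\sph$, then $\#\Ld\le C_{d,p}(n/\da)^d\log(2\Theta)$.
\end{thm}

A change of density removes the logarithm.

\begin{thm}\label{T2}
For all $\mu$, $p$ and $n$ there are a continuous metric $\rho$ and a continuous function $g>0$ on $K$ such that $(\rho,g)$ is admissible with constant $C_1$, and every $(\da/n,\rho)$-separated set $\Ld$, $0<\da\le1$, satisfies
$$\#\Ld\le 4N_{C_2n/\da}(K).$$
Here $C_1$ and $C_2$ depend only on $D$ and $p$, and for $p\ge2$ one may take $C_1=10$ and $C_2=1200D^2$. In particular, if $K\subset\sph$, then $\#\Ld\le C_{d,p}(n/\da)^d$.
\end{thm}

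We always have $N_{C_2n/\da}\le (C_2/\da)^DN_n$; see \eqref{hilbert} below. The next theorem shows that neither bound can be improved, even if we allow arbitrary finite Borel partitions $\mathcal R$ of $K$ such that
\begin{equation}\label{part}
\sum_{R\in\mathcal R}\osc(f/g;R)^p\int_Rg^p\,d\mu\le\da^p\|f\|_p^p,\qquad f\in\Pi_n(K).
\end{equation}

\begin{thm}\label{T3}
Let $K=\sph$ and $0<p<\infty$. There are constants $c,C>0$, depending only on $d$ and $p$, such that the following holds for $n\ge C$ and $0<\da\le c$.

{\rm (i)} If $\mu$ is the normalized surface measure and $g$ is any positive Borel function, then \eqref{part} implies $\#\mathcal R\ge c(n/\da)^d$.

{\rm (ii)} For every $L\ge\log n$ there is a probability measure $\mu$, independent of $\da$, with a positive continuous density and with $\log(2\Theta)\le CL$, for which \eqref{part} with $g=1$ implies $\#\mathcal R\ge cL(n/\da)^d$.
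\end{thm}

The condition $L\ge\log n$ is no restriction, since $\log(2\Theta)\ge c\log n$ for every measure with support $\sph$; see \eqref{dimtheta}. Thus the literal extension of the theorem of Dai and Wang to all weights is false, and Theorems \ref{T1} and \ref{T2} are sharp substitutes for it.

For doubling measures on caps we need neither a logarithm nor a density, and one metric serves for all $\mu$, $p$ and $n$. For $0<\al\le\pi$ and $x,y\in B(e,\al)$, put
\begin{equation}\label{capmetric}
\rho_\al(x,y)=\frac1\al\Bigl(|x-y|+\bigl|\sqrt{x\cdot e-\cos\al}-\sqrt{y\cdot e-\cos\al}\bigr|\Bigr).
\end{equation}
A measure on the cap is called doubling, with constant $L_\mu$, if
$$\mu(B_{\rho_\al}(x,2t))\le L_\mu\,\mu(B_{\rho_\al}(x,t)),\qquad x\in B(e,\al),\ t>0.$$
Lemma \ref{geom} shows that $\rho_\al$ is equivalent to \eqref{dwmetric} when $\al$ is bounded away from $\pi$. It also shows that, uniformly in $\al\in(0,\pi]$, the surface measure is doubling and $(\da/n,\rho_\al)$-separated sets have $O((n/\da)^d)$ points.

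\begin{thm}\label{T4}
Let $0<\al\le\pi$, $0<p<\infty$, $\rho=\rho_\al$, and let $\mu$ be a probability measure on $B(e,\al)$. The following are equivalent.

{\rm (a)} $\mu$ is doubling.

{\rm (b)} There are $C_0,s_0>0$ such that \eqref{dw} holds with $C_1=C_0\be^{s_0}$ for all $n\ge1$, $\be\ge1$, $0<\da\le1$, all $(\da/n,\rho)$-separated sets $\Ld\subset B(e,\al)$ and all $f$ of degree at most $n$.

If {\rm (a)} holds, then $C_0$ and $s_0$ can be chosen depending only on $d$, $p$ and $L_\mu$, and $(\rho_\al,1)$ is admissible with constant $C_0$ for every $n$.
\end{thm}

These theorems have the following consequences for scattered nodes.

\begin{cor}\label{C1}
Let $(\rho,g)$ be admissible with constant $C_1$, and let $0<\da\le1$. Let $\{R_\og\}_{\og\in\Ld}$ be a finite Borel partition of $K$ with $R_\og\subset B_\rho(\og,\da/n)$, and put $w_\og=g(\og)^{-p}\int_{R_\og}g^p\,d\mu$.

{\rm (i)} With $p_*=\min\{1,p\}$, we have for all $f\in\Pi_n(K)$
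$$\Bigl|\Bigl(\sum_{\og\in\Ld}w_\og|f(\og)|^p\Bigr)^{p_*/p}-\|f\|_p^{p_*}\Bigr|\le (C_1\da)^{p_*}\|f\|_p^{p_*}.$$

{\rm (ii)} If $p=1$ and $C_1\da\le1/4$, then there are weights $\lambda_\og$ with $|\lambda_\og-w_\og|\le 2C_1\da\, w_\og$ such that
\begin{equation}\label{cub}
\int f\,d\mu=\sum_{\og\in\Ld}\lambda_\og f(\og),\qquad f\in\Pi_n(K).
\end{equation}
\end{cor}

\begin{cor}\label{C2}
Let $\mu$ be doubling on $K=B(e,\al)$, $0<\al\le\pi$, and let $0<p<\infty$. There is $\da_0=\da_0(d,p,L_\mu)>0$ such that every maximal $(\da/n,\rho_\al)$-separated set $\Ld$ with $\da\le\da_0$ carries weights $\lambda_\og\sim\mu(B_{\rho_\al}(\og,\da/n))$ which satisfy both \eqref{cub} and
$$\sum_{\og\in\Ld}\lambda_\og|f(\og)|^p\sim\|f\|_p^p,\qquad f\in\Pi_n(K).$$
The constants of equivalence depend only on $d$, $p$ and $L_\mu$.
\end{cor}

\begin{rem}
The change of density in Theorem \ref{T2} builds on that of Lewis [Le], which was extended to $p<1$ in [SZ]; compare the balanced metrics of Donaldson [Do]. Lewis's lemma normalizes one space. Our Lemma \ref{pair} normalizes two polynomial spaces with respect to the same measure, so that polynomials of degree $n$ act between them as multipliers. The multiplicative structure of polynomials was combined with Lewis weights in another way in [MMMWZ]. Comparing Hilbert functions through standard monomials is a known device; see [NW]. Lemma \ref{interp} follows the H\"ormander--Bombieri method [Bo, H], with a smoothed form of the Lie norm that appears in Lundin's formula [Lu]. The proof of (a)$\Rightarrow$(b) in Theorem \ref{T4} uses the Peetre-type maximal function, as in [D], together with fast decreasing polynomials, as in [Du, DP2].
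\end{rem}

\begin{rem}
The metrics in Theorems \ref{T1} and \ref{T2} depend on $\mu$, $p$ and $n$. They come from a finite-dimensional max--min problem and are not given in closed form. We do not claim that the dependence of the constants on $D$ is optimal.
\end{rem}

Section 2 contains the two lemmas on which Theorems \ref{T1} and \ref{T2} rest. Theorems \ref{T1}--\ref{T3} and Corollary \ref{C1} are proved in Section 3, and the results on caps in Section 4. Section 5 records two further consequences.

\section{Two main lemmas}

We begin with some facts about monomials. Put $x_0=1$, and write $x^\ga=x_0^{\ga_0}\cdots x_D^{\ga_D}$ for $\ga\in\mathbb N_0^{D+1}$. The monomials of length $|\ga|=m$ span $\Pi_m(K)$. Order the multi-indices of each length lexicographically, and call $\ga$ \emph{standard} if, on $K$, $x^\ga$ is not a linear combination of earlier monomials of the same length. Let $S_m$ be the set of standard multi-indices of length $m$. On $K$, each monomial of length $m$ is a combination of standard ones which are not later than itself. So the components of $v_m(x)=(x^\be)_{\be\in S_m}$ form a basis of $\Pi_m(K)$. Since $1\in\Pi_m(K)$, the map $v_m$ has no zeros on $K$.

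If $\ga$ is standard and $\be_i\le\ga_i$ for all $i$, then $\be$ is standard, because a relation for $x^\be$ could be multiplied by $x^{\ga-\be}$. For $|\ga|=\ell>m=|\be|$, let
$$\pi(\ga,\be)=\binom{\ell}{m}^{-1}\prod_{i=0}^D\binom{\ga_i}{\be_i}.$$
This is the probability that $m$ of the $\ell$ factors of $x^\ga$, chosen at random, form $x^\be$. The sum of $\prod_i\binom{\ga_i}{\be_i}$ over $|\ga|=\ell$ is the coefficient of $t^\ell$ in $t^m(1-t)^{-m-D-1}$, namely $\binom{\ell+D}{m+D}$. Therefore
\begin{equation}\label{urn}
\sum_{\be\in S_m}\pi(\ga,\be)=1\quad(\ga\in S_\ell),\qquad
\sum_{\ga\in S_\ell}\pi(\ga,\be)\le\Gamma_0:=\prod_{j=1}^D\frac{\ell+j}{m+j}.
\end{equation}
Note that $\Gamma_0<(\ell/m)^D$. Summing \eqref{urn}, we get
\begin{equation}\label{hilbert}
N_\ell\le(\ell/m)^DN_m.
\end{equation}

\begin{lem}\label{pair}
Let $0<p<\infty$, let $m,n,r$ be positive integers, and put $\ell=n+rm$ and $\Gamma=(\ell/m)^D$. There are polynomial maps $P:\R^D\to\R^{N_m}$ and $Q:\R^D\to\R^{N_\ell}$, of degrees at most $m$ and $\ell$, whose components form bases of $\Pi_m(K)$ and $\Pi_\ell(K)$, with the following property. If
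$$k=\frac P{|P|},\qquad \kappa=\frac Q{|Q|},\qquad g=\frac{|Q|}{|P|^r},\qquad d\nu=g^p\,d\mu,$$
then
\begin{align}
\int\ip{w}{\kappa}^2\,d\nu&=|w|^2,\qquad w\in\R^{N_\ell},\label{iso}\\
\int\ip{u}{k}^2\,d\nu&\le\Gamma|u|^2,\qquad u\in\R^{N_m}.\label{carl}
\end{align}
In particular, $\nu(K)=N_\ell$.
\end{lem}

\begin{proof}
After a dilation we may assume that $K\subset[-1,1]^D$. For positive definite matrices $A$ and $H$ of sizes $N_m$ and $N_\ell$, put $a_A=\ip{Av_m}{v_m}$, $b_H=\ip{Hv_\ell}{v_\ell}$, and
$$E(A,H)=\frac2p\int\Bigl(\frac{b_H}{a_A^r}\Bigr)^{p/2}d\mu-\log\det H,\qquad J(A)=\inf_{H>0}E(A,H).$$
We shall maximize $J(A)+r\Gamma\log\det A$ over $0<A\le I$.

\emph{Step 1. The infimum is attained at a unique $H(A)$, which is continuous in $A$.}
We have $b_H\ge\|H\|\ip{w}{v_\ell}^2$ for some unit vector $w$, and $\int|\ip{w}{v_\ell}|^p\,d\mu$ has a positive minimum over unit vectors. Hence
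$$E(A,H)\ge c\|H\|^{p/2}-\log\det H,$$
with $c>0$ locally uniform in $A$. So the sublevel sets of $E(A,\cdot)$ lie in compact subsets of the open cone $H>0$, locally uniformly in $A$, and a minimizer exists.

Two distinct minimizers could be written as $H_0$ and $H_1$, where $H_t=S^{\mathsf T}\exp(t\Delta)S$ and $\Delta\ne0$ is diagonal. Then $b_{H_t}=\sum_j\exp(t\Delta_j)h_j^2$ for a basis $\{h_j\}$ of $\Pi_\ell(K)$. For each $x\in K$, the function $t\mapsto b_{H_t}(x)^{p/2}$ is positive, log-convex and real analytic on $\R$, so it is either constant or strictly convex. It is unbounded if $\Delta_jh_j(x)\ne0$ for some $j$, which happens on a set of positive measure. As $\log\det H_t$ is affine in $t$, the function $E(A,H_t)$ is strictly convex, a contradiction. Uniqueness and compactness imply that $H(A)$ and $J(A)$ are continuous.

\emph{Step 2. For $0<A\le I$ we have}
\begin{equation}\label{Jbound}
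J(A)\le\tfrac2pN_\ell^{p/2}-r\Gamma_0\log\det A.
\end{equation}
Write $A=T^{\mathsf T}T$, where $T$ is lower triangular with diagonal entries $t_\be>0$. Then $t_\be\le\|T\|\le1$ and $\prod t_\be^2=\det A$. The components $\phi_\be$ of $Tv_m$ satisfy $\phi_\be^2\le a_A$, and $\phi_\be-t_\be x^\be$ is a combination of earlier monomials.

Given $\ga\in S_\ell$, divide the factors of $x^\ga$ at random into one group of size $n$ and $r$ groups of size $m$. This gives $\ga=\be^0+\be^1+\dots+\be^r$, where each of $\be^1,\dots,\be^r$ lies in $S_m$ and has distribution $\pi(\ga,\cdot)$. We may therefore fix a division for which
$$\sum_{i=1}^r\log t_{\be^i}\ge r\sum_{\be\in S_m}\pi(\ga,\be)\log t_\be.$$
Put $\psi_\ga=x^{\be^0}\phi_{\be^1}\cdots\phi_{\be^r}$. On $K$ we have $\psi_\ga^2\le a_A^r$ and $(\psi_\ga)_{\ga\in S_\ell}=Uv_\ell$, where $U$ is lower triangular with diagonal entries $t_{\be^1}\cdots t_{\be^r}$. Since $\log t_\be\le0$, \eqref{urn} gives
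$$\log\det(U^{\mathsf T}U)\ge2r\Gamma_0\sum_{\be\in S_m}\log t_\be=r\Gamma_0\log\det A.$$
Also $b_{U^{\mathsf T}U}\le N_\ell a_A^r$. Now \eqref{Jbound} follows from $J(A)\le E(A,U^{\mathsf T}U)$.

\emph{Step 3. The extremal pair.}
Since $\Gamma>\Gamma_0$, \eqref{Jbound} shows that $J(A)+r\Gamma\log\det A\to-\infty$ as $\det A\to0$ with $A\le I$. So this function attains its maximum on $\{0<A\le I\}$ at some $A$. Put
$$H=H(A),\qquad P=A^{1/2}v_m,\qquad Q=H^{1/2}v_\ell.$$
For a unit vector $w$, replacing $H$ by $H^{1/2}(I+tww^{\mathsf T})H^{1/2}$ multiplies $b_H$ by $1+t\ip{w}{\kappa}^2$ and $\det H$ by $1+t$. The derivative of $E$ at $t=0$ vanishes, and this is \eqref{iso}.

For a unit vector $u$ and $0<t<1$, put $A_t=A^{1/2}(I-tuu^{\mathsf T})A^{1/2}$. Then $0<A_t\le I$ and $a_{A_t}=(1-t\ip{u}{k}^2)a_A$. By maximality and the inequality $(1-s)^{-rp/2}\ge1+rps/2$,
\begin{align*}
-r\Gamma\log(1-t)&\ge J(A_t)-J(A)\ge E(A_t,H(A_t))-E(A,H(A_t))\\
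&\ge rt\int\ip{u}{k}^2\Bigl(\frac{b_{H(A_t)}}{a_A^r}\Bigr)^{p/2}d\mu.
\end{align*}
Divide by $rt$ and let $t\to0$. Since $H(A_t)\to H$, we obtain \eqref{carl}.
\end{proof}

Our metric will be built from $k$ and $\kappa$, so we have to count separated points in the image of a polynomial map. General covering estimates such as those of [ZK] involve a power of the dimension of the target space, which here is $N_\ell$. The next lemma does not depend on that dimension.

\begin{lem}\label{interp}
Let $\Phi:\R^D\to\R^N$ be a polynomial map of degree at most $q$, where $q\ge1$, and let $0<\eta\le1$. Let $\Ld\subset\R^D$ be a finite set on which $\Phi$ has no zeros, and suppose that the lines $\R\Phi(\og)$, $\og\in\Ld$, make pairwise angles at least $\eta$. Then every real function on $\Ld$ is the restriction of a polynomial of degree at most $100Dq/\eta$. In particular, if $\Ld\subset K$, then $\#\Ld\le N_{100Dq/\eta}(K)$.
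\end{lem}

\begin{proof}
Put $\tau=\eta/4$. Extend $\Phi$ to $\C^D$ and append the components $\va,\va z_1,\dots,\va z_D$, with $\va>0$ so small that the angles still exceed $2\tau$. We keep the names $\Phi$ and $N$. Now $\Phi$ has no zeros on $\C^D$, and $\Phi(z)\in\C\Phi(\og)$ only if $z=\og$.

\emph{Step 1. A plurisubharmonic function.}
Let $\LL$ denote the Levi form, and let $\zeta\cdot\zeta'=\sum\zeta_j\zeta'_j$ be the bilinear product on $\C^N$. On $\C^N\setminus\{0\}$ define the smooth functions
$$\varphi=\log|\zeta|^2,\qquad w=\Bigl(1-(1-\tau^2)\frac{|\zeta\cdot\zeta|^2}{|\zeta|^4}\Bigr)^{1/2}\in[\tau,1],\qquad \psi=\varphi+\log(1+w).$$
We have $\LL\varphi(v)=|v'|^2/|\zeta|^2$, where $v'$ is the component of $v$ orthogonal to $\zeta$ in the Hermitian product. We claim that
\begin{equation}\label{levi}
\LL\psi\ge\tau^2w^{-3}\LL\varphi\ge0.
\end{equation}
By continuity we may assume $\zeta\cdot\zeta\ne0$. Let $s=\varphi-\log|\zeta\cdot\zeta|$. Then $\LL s=\LL\varphi$ and $\partial s(v)=-(\zeta\cdot v')/(\zeta\cdot\zeta)$. The component of $\bar\zeta$ orthogonal to $\zeta$ has squared length $|\zeta|^2-|\zeta\cdot\zeta|^2/|\zeta|^2$, so
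$$|\partial s(v)|^2\le(\mathrm e^{2s}-1)\LL\varphi(v).$$
Since $1-w^2=(1-\tau^2)\mathrm e^{-2s}$, the first two derivatives of $\log(1+w)$ with respect to $s$ are $w^{-1}-1$ and $-(1-w^2)w^{-3}$. Thus
$$\LL\psi=\frac{\LL\varphi}{w}-\frac{1-w^2}{w^3}|\partial s|^2\ge\frac{w^2-(1-w^2)(\mathrm e^{2s}-1)}{w^3}\LL\varphi=\frac{\tau^2}{w^3}\LL\varphi.$$

\emph{Step 2. Inserting poles.}
For $\og\in\Ld$ let $e_\og=\Phi(\og)/|\Phi(\og)|\in\R^N$. Where $\zeta\cdot e_\og\ne0$, put
$$\xi_\og=\frac{\zeta}{\zeta\cdot e_\og}-e_\og,\qquad t_\og=\frac{|\xi_\og|^2}{\tau^2}.$$
The map $\xi_\og$ is holomorphic, and $|\xi_\og|$ is the tangent of the angle between the complex lines $\C\zeta$ and $\C e_\og$. Hence the cones $V_\og=\{t_\og\le1\}$ are pairwise disjoint closed subsets of $\C^N\setminus\{0\}$. On $V_\og$,
$$\frac{|\zeta\cdot\zeta|}{|\zeta|^2}=\frac{|1+\xi_\og\cdot\xi_\og|}{1+|\xi_\og|^2}\ge1-2\tau^2.$$
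So $w^2\le5\tau^2$ there, and \eqref{levi} gives $\LL\psi\ge(12\tau)^{-1}\LL\varphi$. Moreover, $\varphi-\log(1+|\xi_\og|^2)$ is pluriharmonic, so on $V_\og$
$$\LL\varphi\ge(1+|\xi_\og|^2)^{-2}\LL|\xi_\og|^2\ge\tfrac12\tau^2\LL t_\og.$$
It follows that $24\tau^{-1}\psi-t_\og$ has nonnegative Levi form on $V_\og$. Define
$$\Psi=24\tau^{-1}\psi+\log t_\og+1-t_\og\ \text{ on }V_\og,\qquad \Psi=24\tau^{-1}\psi\ \text{ elsewhere}.$$
This function is plurisubharmonic in the interior of each cone and outside the cones. Since $\log t+1-t$ vanishes to second order at $t=1$, $\Psi$ is locally $C^{1,1}$ near the boundaries of the cones, which are null sets. So $\Psi$ is plurisubharmonic on $\C^N\setminus\{0\}$. Also $\Psi\le24\tau^{-1}\psi$.

Thus $u=D\,(\Psi\circ\Phi)$ is plurisubharmonic on $\C^D$ and locally bounded off $\Ld$. Near each $\og\in\Ld$ we have $u(z)\le2D\log|z-\og|+O(1)$, and on $\C^D$ we have
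$$u(z)\le q_1\log(1+|z|^2)+O(1),\qquad q_1=96Dq/\eta.$$

\emph{Step 3. Interpolation.}
Let $\chi\in C_c^\infty(\C^D)$ be equal, near each $\og\in\Ld$, to the value prescribed at $\og$. By H\"ormander's theorem [H, Theorem 4.4.2], which applies to any plurisubharmonic weight $u$, there is a function $v$ with $\bar\partial v=\bar\partial\chi$ and
$$\int_{\C^D}|v|^2\mathrm e^{-u}(1+|z|^2)^{-2}\le\int_{\C^D}|\bar\partial\chi|^2\mathrm e^{-u}<\infty.$$
The function $h=\chi-v$ is entire, so $v$ is continuous. As $|z-\og|^{-2D}$ is not integrable near $\og$, we have $v=0$ on $\Ld$. Finally $\int|h|^2(1+|z|^2)^{-q_1-2}<\infty$, so $h$ is a polynomial of degree at most $q_1+2\le100Dq/\eta$. Its real part on $\R^D$ is the required polynomial.
\end{proof}

\section{Proofs of the main results for arbitrary measures}

Given $\mu$, $p$ and $n$, apply Lemma \ref{pair} with
$$r=\lceil2/p\rceil,\qquad m=Dn,\qquad \ell=n+rm,\qquad\Gamma=(r+1/D)^D.$$
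Put $M=\Gamma^{\max\{1/2,1/p\}}$. This number depends only on $D$ and $p$. If $p\ge2$, then $r=1$ and $M\le\sqrt{\mathrm e}<5/3$. Define
\begin{equation}\label{rho}
\rho(x,y)=\frac2n\max\bigl\{\sqrt r\,|k(x)-k(y)|,\ |\kappa(x)-\kappa(y)|\bigr\}.
\end{equation}
If $k(x)=k(y)$, then the evaluations at $x$ and $y$ are proportional on $\Pi_1(K)$, so $x=y$. Hence $\rho$ is a continuous metric on $K$. The following pointwise estimate is the key to Theorems \ref{T1} and \ref{T2}.

\begin{lem}\label{pointwise}
Let $f\in\Pi_n(K)$ and $F=f/g$. There is a continuous function $F^*\ge|F|$ on $K$ such that
\begin{equation}\label{star}
\|gF^*\|_p\le M\|f\|_p,\qquad \|F^*\|_\infty\le M\|f\|_p,
\end{equation}
and
\begin{equation}\label{lip}
|F(y)-F(x)|\le\tfrac32\,n\rho(x,y)F^*(x)\qquad\text{whenever }\rho(x,y)\le2/n.
\end{equation}
\end{lem}

\begin{proof}
For $x\in K$, the function $y\mapsto f(y)\ip{k(x)}{P(y)}^r$ lies in $\Pi_\ell(K)$, so it equals $\ip{w_x}{Q(y)}$ for a unique $w_x\in\R^{N_\ell}$. Dividing by $|Q(y)|=g(y)|P(y)|^r$, we get
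\begin{equation}\label{mult}
F(y)\ip{k(x)}{k(y)}^r=\ip{w_x}{\kappa(y)},\qquad x,y\in K.
\end{equation}
Put $F^*(x)=|w_x|$. Taking $y=x$ gives $|F|\le F^*$. We claim that
\begin{equation}\label{mean}
F^*(x)^p\le\frac{M^p}{\Gamma}\int|F(y)|^p\ip{k(x)}{k(y)}^2\,d\nu(y).
\end{equation}
If $p\ge2$, then $F^*(x)^2=\int F(y)^2\ip{k(x)}{k(y)}^2d\nu(y)$ by \eqref{iso} and \eqref{mult}. The measure $\ip{k(x)}{k(y)}^2d\nu(y)$ has mass at most $\Gamma$ by \eqref{carl}, so \eqref{mean} follows from H\"older's inequality. If $p<2$, then
$$|w_x|^2=\int\ip{w_x}{\kappa}^2d\nu\le|w_x|^{2-p}\int|\ip{w_x}{\kappa}|^p\,d\nu,$$
and \eqref{mean} follows from \eqref{mult}, because $rp\ge2$ and $M^p=\Gamma$.

Since $\int|F|^pd\nu=\|f\|_p^p$, \eqref{mean} gives the second bound in \eqref{star}. Integrating \eqref{mean} with respect to $d\nu(x)$ and using \eqref{carl} gives the first.

Finally, let $s=n\rho(x,y)/2\le1$ and $c=\ip{k(x)}{k(y)}^r$. Then $|\kappa(x)-\kappa(y)|\le s$ and
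$$1\ge c\ge\bigl(1-s^2/(2r)\bigr)^r\ge1-s^2/2\ge1/2.$$
By \eqref{mult},
$$|F(y)-F(x)|=c^{-1}|\ip{w_x}{\kappa(y)-c\kappa(x)}|\le2(s+s^2/2)|w_x|\le3sF^*(x).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $x\in B_\rho(\og,\da/n)$, then \eqref{lip} gives
$$\osc(F;B_\rho(\og,\da/n))\le6\da F^*(x).$$
Raise this to the power $p$, integrate over $R_\og$ with respect to $\nu$, and sum over $\og$. By \eqref{star} we obtain \eqref{adm} with $C_1=6M$, which is less than $10$ for $p\ge2$.

Now let $\Ld$ be $(\da/n,\rho)$-separated; it suffices to consider finite $\Ld$. Put $\Phi=P\otimes Q$ and $\eta=\da/(4\sqrt r)$. The angle $\angle(x,y)$ between the lines $\R\Phi(x)$ and $\R\Phi(y)$ satisfies
$$\cos\angle(x,y)=|\ip{k(x)}{k(y)}|\,|\ip{\kappa(x)}{\kappa(y)}|.$$
Choose a maximal subset $\Ld'\subset\Ld$ with pairwise angles at least $\eta$. For each $\og\in\Ld$ there is $\og'\in\Ld'$ with $\angle(\og,\og')<\eta$. Hence there are signs $\va_1,\va_2$ such that
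$$|k(\og)-\va_1k(\og')|<\eta,\qquad|\kappa(\og)-\va_2\kappa(\og')|<\eta.$$
Two points of $\Ld$ with the same triple $(\og',\va_1,\va_2)$ are at distance less than $4\sqrt r\,\eta/n=\da/n$, so they coincide. By Lemma \ref{interp},
$$\#\Ld\le4\,\#\Ld'\le4N_{100D(m+\ell)/\eta}(K).$$
This is the required bound, with $C_2=400\sqrt r\,D((r+1)D+1)$. For $r=1$ this is at most $1200D^2$.
\end{proof}

We shall twice use the following inequality, valid for any functions $f$ and $g>0$:
\begin{equation}\label{quot}
|f(x)-f(y)|\le g(x)\Bigl(\Bigl|\frac{f(x)}{g(x)}-\frac{f(y)}{g(y)}\Bigr|+|f(y)|\Bigl|\frac1{g(x)}-\frac1{g(y)}\Bigr|\Bigr).
\end{equation}
To handle the set where $g$ is very large, we need the metric
$$d_n(x,y)=\max\{|f(x)-f(y)|: f\in\Pi_n(K),\ \|f\|_\infty\le1\}\le2.$$

\begin{lem}\label{uniform}
Every $(\da,d_n)$-separated set $\Ld\subset K$, $0<\da\le1$, has at most $4N_{Cn/\da}(K)$ points, where $C$ depends only on $D$.
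\end{lem}

\begin{proof}
We may assume that $\Ld$ is finite and nonempty. Apply the construction above to the uniform probability measure on $\Ld$ and an exponent $p'\ge2$, and call the resulting pair $(\rho',g')$. By Lemma \ref{pair}, the mean of $(g')^{p'}$ over $\Ld$ is at most $\#\Ld$. So $g'\le2$ on $\Ld$ if $p'$ is large. Let $f\in\Pi_n(K)$ and $\|f\|_\infty\le1$. By \eqref{quot} and Lemma \ref{pointwise}, applied to $f$ and to $1$,
$$|f(x)-f(y)|\le2\cdot2\cdot\tfrac32\cdot\tfrac53\,n\rho'(x,y)=10n\rho'(x,y)$$
for $x,y\in\Ld$ with $\rho'(x,y)\le2/n$. The same bound is trivial for the other pairs. Thus $\Ld$ is $(\da/(10n),\rho')$-separated, and Theorem \ref{T2} gives $\#\Ld\le4N_{Cn/\da}(\Ld)\le4N_{Cn/\da}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $f\in\Pi_n(K)$ we have $\|f\|_\infty\le\Theta^{\max\{1,p/2\}}\|f\|_2$. This follows from $\|f\|_p\le\|f\|_2$ if $p\le2$, and from $\|f\|_p^p\le\|f\|_\infty^{p-2}\|f\|_2^2$ if $p>2$. So the sum of the squares of an $L^2(\mu)$-orthonormal basis is at most $\Theta^{\max\{2,p\}}$ on $K$, and integration gives
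\begin{equation}\label{dimtheta}
N_n\le\Theta^{\max\{2,p\}}.
\end{equation}
Let $j_0$ be the least positive integer with $2^{j_0}\ge M\Theta N_\ell^{1/p}$. By \eqref{hilbert} and \eqref{dimtheta}, $j_0\le C\log(2\Theta)$.

Lemma \ref{pointwise} with $f=1$ shows that $Mg\ge1$. Hence $K$ is the disjoint union of the sets
$$K_j=\{2^j\le Mg<2^{j+1}\}\quad(0\le j<j_0),\qquad K_{j_0}=\{Mg\ge2^{j_0}\}.$$
Since $\int g^pd\mu=N_\ell$, we have $\mu(K_{j_0})\le\Theta^{-p}$. Put $G_j=2^{-j}Mg$. With $\rho$ as in \eqref{rho}, define
$$n\tilde\rho(x,y)=\begin{cases}
\min\bigl\{2,\max\{n\rho(x,y),|G_j(x)-G_j(y)|\}\bigr\},&x,y\in K_j,\ j<j_0,\\
d_n(x,y),&x,y\in K_{j_0},\\
2,&\text{otherwise.}
\end{cases}$$
Then $\tilde\rho$ is a Borel measurable metric. We show that it has the required properties.

Each ball $B=B_{\tilde\rho}(\og,\da/n)$ lies in a single $K_j$. Suppose that $j<j_0$ and $x,y\in B$. Then $\rho(x,y)\le2\da/n$, $|g(y)-g(x)|\le2\da g(x)$ and $g(y)\le2g(x)$. By \eqref{lip},
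$$|f(y)-f(x)|\le g(y)|F(y)-F(x)|+|F(x)|\,|g(y)-g(x)|\le8\da\, g(x)F^*(x).$$
So $\osc(f;B)\le16\da\, g(x)F^*(x)$ for all $x\in B$. If $j=j_0$, then $\osc(f;B)\le2\da\|f\|_\infty\le2\da\Theta\|f\|_p$. Consequently the left side of \eqref{adm} for the pair $(\tilde\rho,1)$ is at most
$$(16\da)^p\|gF^*\|_p^p+(2\da\Theta)^p\mu(K_{j_0})\|f\|_p^p\le\bigl((16M)^p+2^p\bigr)\da^p\|f\|_p^p.$$

Let $\Ld$ be a finite $(\da/n,\tilde\rho)$-separated set. It remains to prove that $\#(\Ld\cap K_j)\le4N_{Cn/\da}$ for each $j$. For $j=j_0$ this is Lemma \ref{uniform}. For $j<j_0$ we repeat the count in the proof of Theorem \ref{T2}, with $\eta=\da/(9\sqrt r)$ and
$$\Phi=P\otimes Q\otimes Z,\qquad Z=\bigl(|P|^{2r},\,4^{-j}M^2|Q|^2\bigr).$$
This is a polynomial map of degree at most $m+3\ell$, and $Z=|P|^{2r}(1,G_j^2)$ on $K$. The derivative of $\arctan t^2$ is at least $4/17$ on $[1,2]$. So, for points of $K_j$, the inequality $\angle(\og,\og')<\eta$ now also implies $|G_j(\og)-G_j(\og')|<17\eta/4$. Two points with the same triple $(\og',\va_1,\va_2)$ therefore satisfy $n\tilde\rho<\max\{4\sqrt r,17/2\}\eta<\da$, and they coincide. Lemma \ref{interp} completes the proof.
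\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $F=f/g$ and $d\nu=g^pd\mu$, and let $S$ be the function equal to $F(\og)$ on $R_\og$. Then
$$\|F\|_{L^p(\nu)}=\|f\|_p,\qquad\|S\|_{L^p(\nu)}^p=\sum_\og w_\og|f(\og)|^p,$$
and $\|F-S\|_{L^p(\nu)}\le C_1\da\|f\|_p$ by \eqref{adm}. Part (i) follows from the subadditivity of $\|\cdot\|_{L^p(\nu)}^{p_*}$. Under the assumptions of (ii), part (i) gives
$$\Bigl|\int f\,d\mu-\sum_\og w_\og f(\og)\Bigr|=\Bigl|\int(F-S)\,d\nu\Bigr|\le C_1\da\|f\|_1\le2C_1\da\sum_\og|w_\og f(\og)|.$$
So the difference on the left is a linear functional of the vector $(w_\og f(\og))_\og\in\ell^1(\Ld)$, of norm at most $2C_1\da$. By the Hahn--Banach theorem it equals $\sum_\og\va_\og w_\og f(\og)$ with $|\va_\og|\le2C_1\da$. Take $\lambda_\og=(1+\va_\og)w_\og$.
\end{proof}

We turn to the lower bounds. Let
$$X=\bigl\{x\in\sph: x_{d+1}>0,\ |x_i|\le1/(2\sqrt d)\text{ for }1\le i\le d\bigr\}.$$
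On $X$ we use the coordinates $\vartheta_i(x)=\arccos x_i\in[\pi/3,2\pi/3]$, $1\le i\le d$, in which $d\sigma\sim d\vartheta$. Let $\mathcal T_q$ be the family of the $dq$ Chebyshev polynomials $\cos(j\arccos x_i)$, $1\le i\le d$, $1\le j\le q$.

\begin{lem}\label{cheb}
For $x,y\in X$ put $\Delta(x,y)=\min\{1,q|\vartheta(x)-\vartheta(y)|\}$. Then
$$\Delta(x,y)^p\le\frac{C_{d,p}}{q}\sum_{T\in\mathcal T_q}|T(x)-T(y)|^p.$$
\end{lem}

\begin{proof}
Assume $x\ne y$, and choose $i$ for which $h=|\vartheta_i(x)-\vartheta_i(y)|/2$ is largest. Then $0<h\le\pi/6$. With $t=(\vartheta_i(x)+\vartheta_i(y))/2$,
$$|\cos j\vartheta_i(x)-\cos j\vartheta_i(y)|=2|\sin jt|\,|\sin jh|.$$
Since $t\in[\pi/3,2\pi/3]$, the inequality $|\sin jt|\ge1/2$ holds for $j=1$ and for at least one of any two consecutive integers. So it holds for at least $q/2$ integers $j\in[1,q]$.

Put $\lambda=\min\{1,qh\}/20$. At most $q/20$ integers $j\in[1,q]$ satisfy $jh<\lambda$. At most $qh/2$ positive multiples of $\pi$ lie in $[0,qh+\lambda]$, and each of them is within $\lambda$ of $jh$ for at most $1+1/(10h)$ integers $j$. Altogether, $jh$ is at distance less than $\lambda$ from $\pi\mathbb Z$ for at most $q/10+\pi q/12<3q/8$ values of $j$. Hence $|\sin jt|\,|\sin jh|\ge\lambda/\pi$ for at least $q/8$ values of $j$, which proves the lemma.
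\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $q=\lfloor n/2\rfloor$.

(i) For each $R\in\mathcal R$ which meets $X$, choose $y_R\in R\cap X$. By \eqref{quot}, for $x\in R$ and $T\in\mathcal T_q$,
$$|T(x)-T(y_R)|\le g(x)\bigl(\osc(T/g;R)+\osc(1/g;R)\bigr).$$
Apply \eqref{part} to $T$ and to $1$, and average over $T$. Lemma \ref{cheb} gives
$$\sum_R\int_{R\cap X}\Delta(x,y_R)^p\,d\sigma(x)\le C\da^p.$$
For small $\da$, Chebyshev's inequality shows that the sets $\{x\in X:|\vartheta(x)-\vartheta(y_R)|\le C\da/q\}$ cover at least half of the area of $X$. Each has area at most $C(\da/q)^d$, and (i) follows.

(ii) Put $\va=\mathrm e^{-L}\le1/4$ and
$$u(x)=\cos(q\arccos x_1),\qquad W=(\va+|u|)^{-p-1}.$$
Let $\mu$ be the probability measure proportional to $W\,d\sigma$. Its density with respect to the normalized surface measure is at least $(\va/2)^{p+1}$. The Nikolskii constant of the latter measure is at most $N_n^{\max\{1/2,1/p\}}$, because the sum of the squares of an orthonormal basis is constant. As $L\ge\log n$, we get $\log(2\Theta)\le CL$.

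Let $d\tilde\mu=|u|^pW\,d\sigma$ and $X'=\{x\in X:\va\le u(x)\le1/2\}$. On $X'$ we have $d\tilde\mu\sim u^{-1}d\vartheta$. So, for $q$ large in terms of $d$,
$$\tilde\mu(X')\ge c\int_\va^{1/2}\frac{du}u\ge cL,\qquad
\tilde\mu(\sph)\le C\int_0^\pi\frac{dt}{\va+|\cos qt|}\le CL.$$
For each $R$ which meets $X'$, choose $y_R\in R\cap X'$. For $x\in R\cap X'$ and $T\in\mathcal T_q$,
\begin{align*}
u(x)\,|T(x)-T(y_R)|&\le\osc(uT;R)+\osc(u;R),\\
u(x)\,|1-u(y_R)/u(x)|&\le\osc(u;R).
\end{align*}
The polynomials $u$ and $uT$ have degree at most $n$ and are bounded in modulus by $|u|$. So \eqref{part} with $g=1$ and Lemma \ref{cheb} give
$$\sum_R\int_{R\cap X'}\Bigl(\Delta(x,y_R)^p+\Bigl|1-\frac{u(y_R)}{u(x)}\Bigr|^p\Bigr)d\tilde\mu(x)\le C\da^pL.$$
For small $\da$ it follows that the sets
$$Y_R=\bigl\{x\in X':|\vartheta(x)-\vartheta(y_R)|\le C\da/q,\ |\log u(x)-\log u(y_R)|\le C\da\bigr\}$$
cover at least half of the $\tilde\mu$-measure of $X'$. Since $|u(y_R)|\le1/2$ and $\da$ is small, $u=\cos q\vartheta_1$ is monotone on the interval $|\vartheta_1-\vartheta_1(y_R)|\le C\da/q$, with $|du/d\vartheta_1|\ge q/2$. Using $\log u$ as a coordinate in place of $\vartheta_1$, we obtain
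$$\tilde\mu(Y_R)\le C(\da/q)^{d-1}\cdot\da/q.$$
Therefore $cL\le C(\da/q)^d\,\#\mathcal R$, which proves (ii).
\end{proof}

\section{Proofs of the main results for spherical caps}

In this section $K=B(e,\al)$ with $0<\al\le\pi$, $\rho=\rho_\al$, and $a=\sin(\al/2)\sim\al$. We write the points of $K$ as
$$x=e\cos\ta+\xi\sin\ta,\qquad \sin(\ta/2)=a\sin\tau,$$
where $\xi$ is a unit vector orthogonal to $e$, $\ta\in[0,\al]$ and $\tau\in[0,\pi/2]$. The coordinates of a second point $y$ are denoted by $\xi',\ta',\tau'$. We have
\begin{equation}\label{coord}
h(x):=\sqrt{x\cdot e-\cos\al}=\sqrt2\,a\cos\tau,\qquad
\frac{d\ta}{d\tau}=\frac{2a\cos\tau}{\cos(\ta/2)}\sim\frac{\al\cos\tau}{\cos\tau+\cos(\al/2)}.
\end{equation}

\begin{lem}\label{geom}
{\rm (i)} If $\al\le\pi-\va$, then $\rho_\al$ is equivalent to the metric \eqref{dwmetric}, with constants depending only on $\va$.

{\rm (ii)} For all $\al\in(0,\pi]$ and $0<t\le1$, with constants depending only on $d$,
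\begin{gather}
\rho(x,y)\sim|\tau-\tau'|+\al^{-1}|\xi-\xi'|\sin\ta',\label{equiv}\\
\sigma(B_\rho(x,t))\sim(\al t)^d\,\frac{t+\cos\tau}{t+\cos\tau+\cos(\al/2)}.\label{vol}
\end{gather}
Moreover, $\sigma$ is doubling on $K$ with a constant depending only on $d$, and every $(t,\rho)$-separated set has at most $C_dt^{-d}$ points.
\end{lem}

\begin{proof}
(i) We have $h(x)=\phi(\ta)\sqrt{\al-\ta}$, where $\phi(\ta)^2=\int_0^1\sin(\ta+s(\al-\ta))\,ds$. Here $\phi^2\sim\al$ and $|(\phi^2)'|\le1/2$, so $|\phi'|\le C\al^{-1/2}$. Hence
$$h(x)-h(y)=\phi(\ta)\bigl(\sqrt{\al-\ta}-\sqrt{\al-\ta'}\bigr)+O(|\ta-\ta'|).$$
Since $|\ta-\ta'|\le\arccos(x\cdot y)\sim|x-y|$, this proves (i).

(ii) Among the points with polar angle $\ta'$, the point $z=e\cos\ta'+\xi\sin\ta'$ is nearest to $x$. Therefore
$$|x-y|\sim|x-z|+|z-y|\sim|\ta-\ta'|+|\xi-\xi'|\sin\ta'.$$
By \eqref{coord} and the inequality $|\ta-\ta'|\ge2a|\sin\tau-\sin\tau'|$, we also have $|\ta-\ta'|+|h(x)-h(y)|\sim\al|\tau-\tau'|$. This gives \eqref{equiv}.

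Let $I=[\tau-t,\tau+t]\cap[0,\pi/2]$, an interval of length between $t$ and $2t$. By \eqref{coord}, the area of the set $\{y:\tau'\in I,\ |\xi-\xi'|\sin\ta'\le\al t\}$ is comparable to
$$\int_I\min\{\al t,\sin\ta'\}^{d-1}\frac{\al\cos\tau'}{\cos\tau'+\cos(\al/2)}\,d\tau'.$$
On $I$ we have $\cos\tau'\le t+\cos\tau$. On the middle third of $I$ we have $\cos\tau'\sim t+\cos\tau$ and $\sin\ta'\ge a\sin2\tau'\ge c\al t$. So the integral is comparable to the right side of \eqref{vol}. Together with \eqref{equiv} and $\sigma(K)\sim\al^d$, this proves \eqref{vol}. As $K$ has $\rho$-diameter less than $3$, the doubling property follows.

If $\Ld$ is $(t,\rho)$-separated, then the balls $B_\rho(\og,t/3)$ are disjoint. By doubling, \eqref{coord} and \eqref{vol},
$$\#\Ld\le C\int_K\frac{d\sigma(x)}{\sigma(B_\rho(x,t))}\le Ct^{-d}.\qedhere$$
\end{proof}

In [DW] the doubling condition is imposed only for radii less than $1$. This gives the same class of weights, since $K$ is connected and is covered by a bounded number of balls of any fixed radius.

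\begin{lem}\label{poly}
{\rm (i)} For $f\in\Pi_n(K)$ and $x,y\in K$, we have $|f(x)-f(y)|\le C_d\,n\rho(x,y)\|f\|_\infty$.

{\rm (ii)} For integers $n,s\ge1$ and $y\in K$, there is $G\in\Pi_n(K)$ with $G(y)=1$ and
$$|G(z)|\le C_{d,s}(1+n\rho(y,z))^{-s},\qquad z\in K.$$
\end{lem}

\begin{proof}
(i) Let $d\ge2$ and $\|f\|_\infty=1$, and let $z$ be as in the preceding proof. Videnskii's inequality [BE, Section 5.1] states that a trigonometric polynomial $T$ of degree at most $n$ with $|T|\le1$ on $[-\al,\al]$ satisfies
$$|T'(\ta)|\le\frac{n\cos(\ta/2)}{\sqrt{\sin^2(\al/2)-\sin^2(\ta/2)}},\qquad|\ta|<\al.$$
By \eqref{coord} this means $|dT/d\tau|\le2n$. Applying it on the meridian through $x$, we get $|f(x)-f(z)|\le2n|\tau-\tau'|$.

Next, let $v$ be a unit vector orthogonal to $e$ and $\xi$. The cap of radius $\al/2$ centered at $e\cos(\ta'-\al/2)+\xi\sin(\ta'-\al/2)$ lies in $K$. Its boundary contains a circle of Euclidean radius $a$ which passes through $z$ in the direction $v$. Bernstein's inequality on this circle gives $|\partial_vf(z)|\le n/a$. The same bound holds at every point with polar angle $\ta'$. Integrating along a shortest arc from $z$ to $y$ in this parallel, we get
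$$|f(z)-f(y)|\le\frac{\pi n}{2a}|\xi-\xi'|\sin\ta'.$$
Now (i) follows from \eqref{equiv}.

If $d=1$, choose coordinates with $e_1=0$, and write $f(x)=f_0(x\cdot e)+x_1f_1(x\cdot e)$. The same formula defines a polynomial of degree at most $n$ on the cap of radius $\al$ in $\mathbb S^2$. It has the same maximum norm, being affine in $x_1$ when $x\cdot e$ is fixed. So the case $d=1$ follows from the case $d=2$.

(ii) The affine functions $l_0(x)=h(x)^2/a^2-1=\cos2\tau$ and $l_i(x)=(x_i-e_i)/\al$, $1\le i\le d+1$, map $K$ into $[-1,1]$. With $\phi_i=\arccos l_i$, we have $\rho(y,z)\le C\max_i|\phi_i(y)-\phi_i(z)|$. Let $n'=\lfloor n/((d+2)s)\rfloor$, and put
\begin{gather*}
\mathcal F(t)=\Bigl(\frac{\sin((n'+1)t/2)}{(n'+1)\sin(t/2)}\Bigr)^2,\\
G_i(z)=\mathcal F(\phi_i(z)-\phi_i(y))+\mathcal F(\phi_i(z)+\phi_i(y)).
\end{gather*}
Then $G_i$ is a polynomial of degree at most $n'$ in $l_i$, $G_i(y)\ge1$, and
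$$0\le G_i(z)\le C_{d,s}\bigl(1+n|\phi_i(z)-\phi_i(y)|\bigr)^{-2}.$$
Take $G=\prod_{i=0}^{d+1}(G_i/G_i(y))^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(a)$\Rightarrow$(b). Let $s$ be the least positive integer with $2^{sp}\ge2L_\mu$. For $f\in\Pi_n(K)$ define
$$f^*(x)=\max_{y\in K}|f(y)|(1+n\rho(x,y))^{-s}.$$
Given $y$, take $G$ from Lemma \ref{poly} (ii). Then $\|fG\|_\infty\le Cf^*(y)$, and
$$f(z)-f(y)=\bigl((fG)(z)-(fG)(y)\bigr)+f(z)\bigl(G(y)-G(z)\bigr).$$
Lemma \ref{poly} (i), applied to $fG$ and to $G$, gives
\begin{equation}\label{peetre}
|f(z)-f(y)|\le Cn\rho(y,z)(1+n\rho(y,z))^sf^*(y),\qquad y,z\in K.
\end{equation}

Fix $x$, and let $y$ be a point where the maximum defining $f^*(x)$ is attained. By the triangle inequality,
$$f^*(y)\le(1+n\rho(x,y))^sf^*(x)=|f(y)|.$$
So \eqref{peetre} shows that $|f|\ge|f(y)|/2$ on $B_\rho(y,c/n)$, where $c=c(d,s)\in(0,1)$. For $z$ in this ball we have $1+n\rho(x,z)\le2(1+n\rho(x,y))$, and $\mu(B_\rho(z,1/n))\le C\mu(B_\rho(y,c/n))$ by doubling. Consequently,
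$$f^*(x)^p\le C\int_K\frac{|f(z)|^p}{\mu(B_\rho(z,1/n))\,(1+n\rho(x,z))^{sp}}\,d\mu(z).$$
Summing over dyadic annuli and using the choice of $s$, we find
$$\int_K(1+n\rho(x,z))^{-sp}\,d\mu(x)\le C\mu(B_\rho(z,1/n)).$$
By Fubini's theorem, $\|f^*\|_p\le C\|f\|_p$.

For every $x\in B_\rho(\og,\da/n)$, \eqref{peetre} gives
$$\osc(f;B_\rho(\og,\be\da/n))\le C\be^{s+1}\da f^*(x).$$
Hence, for disjoint Borel sets $R_\og\subset B_\rho(\og,\da/n)$,
$$\sum_\og\osc(f;B_\rho(\og,\be\da/n))^p\mu(R_\og)\le(C\be^{s+1}\da)^p\|f\|_p^p.$$
With $\be=1$, this says that $(\rho,1)$ is admissible. If $\Ld$ is $(\da/n,\rho)$-separated, take $R_\og=B_\rho(\og,\da/(3n))$. Since $\mu(B_\rho(\og,\da/n))\le L_\mu^2\mu(R_\og)$, we obtain (b).

(b)$\Rightarrow$(a). Fix $n$ and $y\in K$; the constants below do not depend on them. Put
$$\Omega=\sup_{x\in K}\mu(B_\rho(x,1/n))(1+n\rho(x,y))^{-s_0p}\le1.$$
Apply (b) with $\da=1$, $\Ld=\{x\}$ and $\be=1+n\rho(x,y)$. For $f\in\Pi_n(K)$ this gives
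\begin{align*}
|f(y)|^p\mu(B_\rho(x,1/n))&\le C\int_{B_\rho(x,1/n)}\bigl(|f(y)-f(z)|^p+|f(z)|^p\bigr)d\mu(z)\\
&\le C\be^{s_0p}\|f\|_p^p.
\end{align*}
Thus $|f(y)|^p\Omega\le C\|f\|_p^p$.

Since $\sigma$ is doubling, there is $b=b(d)$ such that, for $j\ge0$, the ball $B_\rho(y,2^j/n)$ is covered by at most $C2^{jb}$ balls of radius $1/n$ centered in it. So
\begin{equation}\label{growth}
\mu(B_\rho(y,2^j/n))\le C2^{j(b+s_0p)}\Omega.
\end{equation}
Now take $f=G$ from Lemma \ref{poly} (ii), with $sp\ge b+s_0p+1$. Summing \eqref{growth} over the annuli with $j>J$, we get for every integer $J\ge0$
$$\Omega\le C\|G\|_p^p\le C\mu(B_\rho(y,2^J/n))+C2^{-J}\Omega,$$
with $C$ independent of $J$. Fix $J$ so large that $C2^{-J}\le1/2$ and $2^J$ exceeds the diameter of $K$. Absorbing the last term and using \eqref{growth} again, we obtain
$$\mu(B_\rho(y,2^{J+2}/n))\le C'\mu(B_\rho(y,2^J/n)),\qquad n\ge1,\ y\in K.$$
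For $0<t\le2^J$, the choice $n=\lceil2^J/t\rceil$ gives $2^J/n\le t\le2^{J+1}/n$, and hence $\mu(B_\rho(y,2t))\le C'\mu(B_\rho(y,t))$. For larger $t$ both balls equal $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Assign each point of $K$ to a nearest point of $\Ld$, breaking ties in a fixed order. The resulting cells satisfy $B_\rho(\og,\da/(3n))\subset R_\og\subset B_\rho(\og,\da/n)$, so $\mu(R_\og)\sim\mu(B_\rho(\og,\da/n))$. By Theorem \ref{T4}, Corollary \ref{C1} applies with $g=1$ for both exponents $1$ and $p$, and in both cases $w_\og=\mu(R_\og)$. For small $\da$, part (ii) of that corollary gives cubature weights $\lambda_\og\sim w_\og$, and part (i) gives the equivalence of norms.
\end{proof}

\section{Concluding remarks}

\subsection{A Bernstein inequality for every measure}
Let $(\rho,g)$ be the pair of Theorem \ref{T2}, and define
$$|\nabla_\rho F|(x)=\limsup_{y\to x}\frac{|F(y)-F(x)|}{\rho(x,y)},$$
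with the value $0$ at isolated points. Lemma \ref{pointwise} gives
$$\bigl\|\,g\,|\nabla_\rho(f/g)|\,\bigr\|_p\le\tfrac32Mn\|f\|_p,\qquad f\in\Pi_n(K),\quad0<p<\infty.$$
For $p\ge2$ the factor $\frac32M$ is less than $5/2$, for every measure and in every dimension.

\subsection{Analogous results on convex bodies}
The proof of Theorem \ref{T4} uses only three facts about $(K,\rho)$: the diameter is bounded, there is a doubling measure, and Lemma \ref{poly} holds. Let $K\subset\R^d$ be a convex body which contains the unit ball and lies in the concentric ball of radius $d$, and let $\rho$ be the Dubiner metric defined in [DP2]. For this metric, Lemma \ref{poly} and the doubling property of Lebesgue measure follow from Theorems 2.1--2.3 of [DP2]. So Theorem \ref{T4} and Corollary \ref{C2} hold on $K$ as well, for all $0<p<\infty$, with constants that do not depend on the shape of $K$.

\end{document}
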